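\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The Kostochka--Yu Conjecture for large graphs\\ of bounded Ore-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2007 Kostochka and Yu conjectured that if $G$ and $H$ are graphs on $n$ vertices, $d(x)+d(y)\le t$ for every edge $xy$ of $H$, and $\delta(G)\ge\frac{tn-2}{t+2}$, then $G$ contains $H$. This strengthens the Bollob\'as--Eldridge--Catlin Conjecture. For large $n$, Csaba and Nagy-Gy\"orgy settled the case $t=5$, and very recently Lin and Yang settled the case that $t$ is fixed and $\Delta(H)\le t/2$. We prove the conjecture for every fixed $t$ and all large $n$. We also prove that $\delta(G)\ge(\frac{r}{r+1}+\ep)n$ suffices whenever each edge of $H$ has one end of degree at most $r$, even if the other end has degree as large as $cn/\log n$. The proofs adapt the special reservoirs of Ch\^au, DeBiasio and Kierstead to a weighted random embedding.
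\end{abstract}

\section{Introduction}

The \emph{Ore-degree} $\theta(H)$ of a graph $H$ is the maximum of $d(x)+d(y)$ over all edges $xy$ of $H$. Two graphs $G_1,G_2$ on $n$ vertices \emph{pack} if the complement of $G_2$ contains a copy of $G_1$. In the 70's Bollob\'as and Eldridge \cite{BE} and Catlin \cite{Ca} conjectured that this happens whenever $(\Delta(G_1)+1)(\Delta(G_2)+1)\le n+1$. In 2007 Kostochka and Yu \cite{KY1} proposed a stronger statement:

\begin{conjecture}\label{conj}
Graphs $G_1,G_2$ on $n$ vertices pack if $(\frac12\theta(G_1)+1)(\Delta(G_2)+1)\le n+1$.
\end{conjecture}

If we write $H$ for $G_1$ and $G$ for the complement of $G_2$, then the hypothesis becomes $\delta(G)\ge\frac{\theta(H)n-2}{\theta(H)+2}$. We mostly use this form.

Sauer and Spencer \cite{SS} showed that $2\Delta(G_1)\Delta(G_2)<n$ forces a packing, and Kostochka and Yu \cite{KY2} weakened this condition to $\theta(G_1)\Delta(G_2)<n$. For large maximum degrees, Kaul, Kostochka and Yu \cite{KKY} proved the Bollob\'as--Eldridge--Catlin Conjecture with $0.6n+1$ in place of $n+1$, and Kun \cite{Ku} announced an asymptotic version. Four other results are closer to our work. The first is an Ore-type version of the Hajnal--Szemer\'edi Theorem \cite{HS}.

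\begin{thm}[Kierstead and Kostochka \cite{KK}]\label{thm:KK}
Every graph $H$ with $\theta(H)\le 2r+1$ has a proper $(r+1)$-coloring whose classes differ in size by at most one.
\end{thm}

The Bollob\'as--Eldridge--Catlin Conjecture was proved for $\Delta(H)=2$ in \cite{AB,AF}. For large $n$, it was proved for $\Delta(H)=3$ in \cite{CSS}, and for bipartite $H$ of bounded degree in \cite{Cs}. Very recently all bounded degrees were settled.

\begin{thm}[Lin and Yang \cite{LY}]\label{thm:LY}
For every $r$ and all sufficiently large $n$, if $|G|=|H|=n$, $\Delta(H)\le r$ and $\delta(G)\ge\frac{rn-1}{r+1}$, then $H\subseteq G$.
\end{thm}

Conjecture~\ref{conj} asks for the same conclusion when $\theta(H)\le2r$, and this raises a new difficulty. Now $H$ may have many vertices of degree greater than $r$, while $r+1$ vertices of $G$ need not have a common neighbor. To our knowledge, the largest Ore-degree that has been handled is five.

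\begin{thm}[Csaba and Nagy-Gy\"orgy \cite{CN}]\label{thm:CN}
For all sufficiently large $n$, if $|G|=|H|=n$, $\theta(H)\le5$ and $\delta(G)\ge\frac23n$, then $H\subseteq G$.
\end{thm}

The fourth result allows much larger degrees, at the cost of a constant factor.

\begin{thm}[Bollob\'as, Kostochka and Nakprasit \cite{BKN}]\label{thm:BKN}
Graphs $G_1,G_2$ on $n$ vertices pack if $G_1$ is $r$-degenerate and $n>\max\{40\Delta(G_1)\log\Delta(G_2),\,40r\Delta(G_2)\}$.
\end{thm}

In this paper we prove Conjecture~\ref{conj} for every fixed value of $\theta(G_1)$ and all large $n$. This contains Theorem~\ref{thm:LY}, which we do not use. For graphs in which every edge has an end of degree at most $r$, we also find the best possible replacement for the factor $40r$ in Theorem~\ref{thm:BKN}: it is $r+1+o(1)$, provided that the maximum degree is at most $cn/\log n$.

Our starting point is the work of Ch\^au, DeBiasio and Kierstead \cite{CDK} on P\'osa's Conjecture. They observed that a random reservoir need not behave well on all vertex sets. It only has to behave well on the polynomially many \emph{special} sets, each built from a few neighborhoods, that the construction might later examine. We apply this idea twice: to the vertices that a random embedding leaves unused, and to a reservoir that completes the embedding.

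\subsubsection*{Notation}

We write $|G|$ for the order of $G$, and $H\subseteq G$ if $G$ contains a copy of $H$. Let $N[x]:=N(x)\cup\{x\}$, $\|x,A\|:=|N(x)\cap A|$ and $N(y_1,\dots,y_j):=N(y_1)\cap\dots\cap N(y_j)$; for $j=0$ this is the whole vertex set. A vertex $y$ \emph{misses} every vertex outside $N(y)$, including itself. A \emph{partial embedding} is an embedding of an induced subgraph of $H$ in $G$. A vertex of $G$ that is not in its image is \emph{free}. Logarithms are natural.

\section{Main theorems and proof strategy}

We prove the following two theorems.

\begin{thm}\label{main}
For every positive integer $t$ there exists $n_0$ with the following property. If $G$ and $H$ are graphs on $n\ge n_0$ vertices with $\theta(H)\le t$ and $\delta(G)\ge\frac{tn-2}{t+2}$, then $H\subseteq G$.
\end{thm}

\begin{thm}\label{oneend}
For every positive integer $r$ and $\ep>0$ there exist $c>0$ and $n_0$ with the following property. Let $G$ and $H$ be graphs on $n\ge n_0$ vertices such that $\Delta(H)\le cn/\log n$ and every edge of $H$ has an end of degree at most $r$. If $\delta(G)\ge(\frac{r}{r+1}+\ep)n$, then $H\subseteq G$.
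\end{thm}

From now on $k:=r+1$. A slightly unbalanced complete $k$-partite graph has no $K_k$-factor. So Theorem~\ref{main} is tight for $t=2r$, and the constant $\frac r{r+1}$ in Theorem~\ref{oneend} is best possible. The order $n/\log n$ is also best possible, for the same reason as in \cite{KSSt}: a random graph of constant density has no spanning forest of $o(\log n)$ stars.

For odd $t=2r+1\ge3$, Theorem~\ref{main} follows from Theorem~\ref{oneend}, since $\frac{t}{t+2}>\frac r{r+1}$. If $t=1$ then $H$ has no edges. If $t=2$ then $\Delta(H)\le1$, and $G$ has a hamiltonian path by Dirac's Theorem. This leaves $t=2r$ with $r\ge2$.

As in \cite{KSSp,CDK} we distinguish an extremal and a non-extremal case, but here the distinction depends on $H$. The \emph{core} of $H$ is the graph that remains after deleting all components isomorphic to $K_k$. The next two theorems, proved in Sections~\ref{sec:ex} and~\ref{sec:nex} respectively, complete the proof of Theorem~\ref{main}.

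\begin{thm}[Extremal Case]\label{extremal}
Let $r\ge2$ and $h\ge0$, and let $n$ be sufficiently large. Suppose $|G|=|H|=n$, $\theta(H)\le2r$ and $\delta(G)\ge\frac{rn-1}{k}$. If the core of $H$ has exactly $h$ vertices, then $H\subseteq G$.
\end{thm}

\begin{thm}[Non-extremal Case]\label{nonextremal}
For every $r\ge2$ there exists $h_0$ with the following property. Suppose $|G|=|H|=n$, $\theta(H)\le2r$ and $\delta(G)\ge\frac{rn-1}{k}$. If the core of $H$ has at least $h_0$ vertices, then $H\subseteq G$.
\end{thm}

Theorems~\ref{oneend} and~\ref{nonextremal} come from one construction. The vertices of degree greater than $r$ are independent, and we place them uniformly at random. The other vertices then choose their images one at a time, with probabilities governed by weights on $V(G)$. The Balancing Lemma (Lemma~\ref{balancing}) finds weights for which almost all of $H$ is embedded, unless some set $A\subseteq V(G)$ violates a Hall-type condition. The List Lemma (Lemma~\ref{list}) rules out such a set. Finally, the Reservoir Lemma (Lemma~\ref{reservoir}) lets us insert the vertices that were left over.

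\subsection{Special sets and reservoirs}

\begin{defn}
A set $S\subseteq V(G)$ is \emph{special} if $S=N(y_1,\dots,y_j)$ for some $0\le j\le k$ and $y_1,\dots,y_j\in V(G)$.
\end{defn}

There are at most $(n+1)^k$ special sets. This is essential, because with degrees of order $n/\log n$ our error probabilities are only polynomially small.

\begin{defn}[Reservoir]
Let $f$ be a partial embedding of $H$ in $G$, where $|G|=|H|=n$. A vertex $w$ of $H$ \emph{serves} a pair $(y,S)$ if all of $N[w]$ is embedded, $f(w)\in S$ and $f(N(w))\subseteq N(y)$. An independent set $W\subseteq V(H)$ is a \emph{$(\beta,\xi)$-special reservoir} for $f$ if for every $y\in V(G)$ and every special set $S$ with $|S|\ge\xi n$, at least $\beta n$ vertices of $W$ serve $(y,S)$.
\end{defn}

The exchange in the next proof goes back to Sauer and Spencer \cite{SS}. Preparing many such exchanges in advance is the absorbing idea of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

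\begin{lem}\label{completion}
Suppose that any $r$ vertices of $G$ have at least $\xi n$ common neighbors, and that $f$ has a $(\beta,\xi)$-special reservoir $W$. If $f$ omits at most $\beta n$ vertices of $H$, all of degree at most $r$, then $H\subseteq G$.
\end{lem}

\begin{proof}
We insert the omitted vertices in turn. Let $x$ be the next one, let $y$ be a free vertex, and let $S$ be the common neighborhood of the current images of the embedded neighbors of $x$. Then $S$ is special and $|S|\ge\xi n$. Fewer than $\beta n$ vertices of $W$ have been moved, so some unmoved $w\in W$ served $(y,S)$ at the start. The neighbors of $w$ were all embedded at the start, so $x$ is not one of them. They have not moved, since $W$ is independent. Thus we may move $w$ to $y$ and put $x$ in its place.
\end{proof}

\subsection{Rich and open vertices}

Building a reservoir requires two kinds of vertices. Open vertices form the reservoir, and rich vertices make up for the loss that it causes.

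\begin{defn}
Fix $\alpha,\xi>0$ and a partition $\{P,Z\}$ of $V(H)$. A vertex $x\in Z$ is \emph{rich} if $(d(x)+1)\alpha\le1-\xi$ or $\|x,P\|\ge2$. A vertex $w\in Z$ is \emph{open} if its neighbors in $Z$ can be listed as $u_1,\dots,u_\ell$ so that
\begin{equation}\label{open}
\bigl(\|u_i,P\cup\{w,u_1,\dots,u_{i-1}\}\|+1\bigr)\alpha\le1-\xi\quad\text{for all }i\in[\ell].
\end{equation}
\end{defn}

\begin{prop}\label{embedding}
For all $r\ge1$ and $\xi,\mu\in(0,1)$ there exist $\eta,c>0$ and $n_0$ with the following property. Let $|G|=|H|=n\ge n_0$, let $0<\alpha\le\frac1k+\eta$ with $\max\{r,2\}\alpha\le1-\xi$, and let $\{P,Z\}$ be a partition of $V(H)$. Suppose that
\begin{enumerate}
\item[(i)] every vertex of $G$ misses at most $\alpha(n-k)$ vertices, and $\Delta(H)\le cn/\log n$;
\item[(ii)] $P$ is independent, $|P|\le\frac23n$, and $d(x)\le r$ for all $x\in Z$;
\item[(iii)] there are at least $\mu n$ rich vertices and at least $\mu n$ open vertices.
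\end{enumerate}
Then $H\subseteq G$.
\end{prop}

\subsection{Clique partitions}

We need a counting version of the Hajnal--Szemer\'edi Theorem.

\begin{thm}[Pham, Sah, Sawhney and Simkin \cite{PSSS}]\label{thm:PSSS}
For every $k$ there exists $C$ such that if $k$ divides $n$, then every graph $G$ on $n$ vertices with $\delta(G)\ge(1-\frac1k)n$ has at least $(n/C)^{(k-1)n/k}$ distinct $K_k$-factors.
\end{thm}

Write $n=kq+j$ with $0\le j<k$. A \emph{clique partition} of $G$ is a partition of $V(G)$ into $q$ cliques of order $k$ and one clique $Q_*$ of order $j$.

\begin{cor}\label{partitions}
If $n$ is sufficiently large and $\delta(G)\ge\frac{rn-1}k$, then $\Delta(\overline G)\le q$, and $G$ has at least $(\frac{n}{2C})^{(k-1)q}$ clique partitions.
\end{cor}

\begin{proof}
We have $\Delta(\overline G)\le\lfloor\frac{n+1}k\rfloor-1\le q$. If $j=k-1$, add a vertex adjacent to all of $G$ and apply Theorem~\ref{thm:PSSS}. Otherwise $\Delta(\overline G)\le q-1$. Then choose $Q_*$ greedily and apply Theorem~\ref{thm:PSSS} to $G-Q_*$.
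\end{proof}

\subsection{Probability}

\begin{thm}[Azuma, Hoeffding; see \cite{Ho,JLR}]\label{azuma}
Let $u>0$.
\begin{enumerate}
\item If $X_0,\dots,X_s$ is a martingale with $|X_i-X_{i-1}|\le c_i$ for all $i$, then $\Pr(X_s\le X_0-u)\le\exp(-u^2/(2\sum c_i^2))$.
\item If $X$ is the sum of at most $s$ terms, sampled without replacement from a list of numbers in $[0,k]$, then $\Pr(X\ge\E X+u)\le\exp(-2u^2/(k^2s))$.
\end{enumerate}
\end{thm}

\section{Non-extremal case}\label{sec:nex}

We first prove Proposition~\ref{embedding}, and then derive Theorems~\ref{oneend} and~\ref{nonextremal}. Assume the hypotheses of the proposition, and let $V:=V(G)$. Note that $\alpha\le\frac12$, and that any $\max\{r,2\}$ vertices of $G$ have at least $\xi n$ common neighbors. Set
\[
\sigma:=\frac{\xi}{64k^2},\qquad \kappa:=\frac12\Bigl(\frac\xi2\Bigr)^r,\qquad
\gamma:=\min\Bigl\{\frac{\sigma\mu}{2k},\frac{\kappa\xi}{100}\Bigr\},\qquad
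\beta:=\Bigl(\frac\xi{16}\Bigr)^k\frac{\kappa\gamma}{4k}.
\]
Let $\eta$ be sufficiently small in terms of $k$ and $\beta$, and set $B:=64/\eta^3$, $s:=\lceil4/\eta\rceil$ and $\Lambda:=B^s$. Then take $c$ sufficiently small and $n$ sufficiently large. Constants hidden by $O(\cdot)$ depend only on $k$.

A ball of radius $3$ in $H[Z]$ has at most $k^3$ vertices, and $\gamma/k\le\mu/k^3$. So we can choose a set $W$ of $\lfloor\gamma n/k\rfloor$ open vertices with pairwise distances at least $4$ in $H[Z]$. The \emph{stars} $N[w]\cap Z$, for $w\in W$, are disjoint and have no edges between them. Let $R$ be their union, and let $Z_0$ be the set of vertices of $Z\setminus R$ with no neighbor in $R$. Then
\begin{equation}\label{sizes}
|R|\le\gamma n\quad\text{and}\quad|Z\setminus Z_0|\le k\gamma n.
\end{equation}
The \emph{type} of $x\in Z$ is the pair $(\|x,P\|,\|x,Z\|)$. Let $n_{m,\ell}$ be the number of vertices of type $(m,\ell)$ in $Z_0$. Whether a vertex is rich depends only on its type.

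We order $V(H)$ as follows. First comes $P$, in order of non-increasing degree. Next come the stars, one after another, each in the order $w,u_1,\dots,u_\ell$ of \eqref{open}. Last comes $Z\setminus R$, in the order given by the next lemma, which uses the familiar random ordering argument (see \cite{AKS}). Let $b(x)$ be the number of neighbors of $x$ in $Z$ that precede $x$.

\begin{lem}\label{ordering}
There are a constant $M=M(k,\eta)$ and an ordering of $Z\setminus R$ such that
\begin{enumerate}
\item[(a)] every vertex of $Z$ starts at most $M$ increasing paths in $H[Z]$;
\item[(b)] for every type $(m,\ell)$ and $0\le j\le\ell$, at least $\frac{n_{m,\ell}}{\ell+1}-\eta n$ vertices $x\in Z_0$ of this type have $b(x)=j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p:=\lceil k^2/\eta\rceil$, and fix a proper $k$-coloring of $H[Z]$. Give the vertices of $Z\setminus R$ independent uniform labels from $[p]$. Order them by label, then by color, and then arbitrarily. An increasing path has at most $k+kp$ vertices, which gives (a).

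Let $x\in Z_0$ have type $(m,\ell)$. With probability at least $1-\eta/2$ the labels on $N[x]\cap Z$ are distinct, and given this, $b(x)$ is uniform on $\{0,\dots,\ell\}$. One label affects $b(x)$ for at most $k$ vertices $x$. So by Theorem~\ref{azuma}.1, (b) holds with positive probability.
\end{proof}

Given weights $\lambda\in[0,\Lambda]^V$, we build a random partial embedding $f$ in this order. On $P$, let $f$ be a uniformly random injection. When we reach $x\in Z$, let its \emph{list} $L(x)$ be the common neighborhood of the images of its embedded neighbors, and let $U(x)$ be the set of currently free vertices in $L(x)$. Thus $L(x)$ is special and $|L(x)|\ge\xi n$. If $x\in Z\setminus R$, then for each $y\in U(x)$ we set $f(x):=y$ with probability
\begin{equation}\label{rule}
\frac{\lambda_y}{n+\sum_{z\in U(x)}\lambda_z}.
\end{equation}
With the remaining probability we \emph{skip} $x$, and write $f(x)=*$. If $x\in R$, we use the same rule with every weight replaced by $\Lambda$. Let $F$ be the set of vertices that are free at the end. Then $|F|$ is the number of skipped vertices.

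\begin{lem}\label{concentration}
Let $g$ be a real function such that $|g(f)-g(f')|\le\sum_{x:f(x)\ne f'(x)}(d(x)+1)$ for all outcomes $f,f'$. Then for every $\lambda$, $\Pr(g\le\E g-\eta^3n)\le n^{-k-3}$.
\end{lem}

\begin{proof}
Fix a vertex $x$, the history before $x$, and two possible values at $x$. We couple the two continuations $f$ and $f'$. A \emph{disagreement} is a vertex $v$ with $f(v)\ne f'(v)$. If $x\in Z$, set $D:=\{x\}$. If $x\in P$, obtain $f'$ on $P$ from $f$ by transposing the two values at $x$, and let $D$ be the set of disagreements in $P$. Then $D$ consists of $x$ and at most one later vertex, whose degree is at most $d(x)$. In either case at most $2(d(x)+1)$ vertices are in $D$ or adjacent to $D$.

At each later $v\in Z$, couple the two choices so that they differ with probability equal to their total variation distance. Call a disagreement $v\notin D$ \emph{fresh} if no earlier neighbor of $v$ is a disagreement. At any time, let $\Phi$ be $2(d(x)+1)$ plus the number of fresh disagreements so far. Every disagreement outside $D$ is the end of an increasing path in $H[Z]$ that starts at a fresh disagreement or at a neighbor of $D$. So by Lemma~\ref{ordering}(a) there are at most $M\Phi$ disagreements so far.

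Suppose no earlier neighbor of $v$ is a disagreement. Then $v$ has the same list in both runs, so the two sets $U(v)$ differ in at most $2M\Phi$ elements. Adding one element to $U(v)$ changes the distribution \eqref{rule} by at most $\Lambda/n$ in total variation. Hence each step increases $\Phi$ by at most $2\Lambda M\Phi/n$ in conditional expectation, and at the end $\E\Phi\le2e^{2\Lambda M}(d(x)+1)$. It follows that
\[
\E|g(f)-g(f')|\le2(d(x)+1)+kM\,\E\Phi\le C_0(d(x)+1),
\]
where $C_0$ depends only on $k$ and $\eta$. This bounds the step at $x$ of the martingale that exposes $g$ one vertex at a time. Since $H$ has at most $rn$ edges,
\[
\sum_x(d(x)+1)^2\le(\Delta(H)+1)(2r+1)n\le\frac{4kcn^2}{\log n}.
\]
By Theorem~\ref{azuma}.1 the probability in question is at most $\exp(-\eta^6\log n/(8kcC_0^2))$. This is at most $n^{-k-3}$ by the choice of $c$.
\end{proof}

Next we show that $W$ is a reservoir, whatever the weights are. It is important that $\beta$ does not depend on $\eta$.

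\begin{lem}[Reservoir Lemma]\label{reservoir}
For every $\lambda$ the following hold.
\begin{enumerate}
\item[(a)] Each $x\in R$ is skipped with probability at most $\eta$, and each $y\in V$ lies in $f(P\cup R)$ with probability at most $\frac34$.
\item[(b)] With probability at least $\frac34$, $W$ is a $(\beta,\xi)$-special reservoir for $f$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider two properties of the restriction of $f$ to $P$.
\begin{enumerate}
\item[(P1)] Every special set $S$ with $|S|\ge\xi n$ satisfies $|S\setminus f(P)|\ge\xi n/4$.
\item[(P2)] For all $y,y'\in V$, at least $\kappa|W|$ vertices $w\in W$ satisfy $f(N(w)\cap P)\subseteq N(y,y')$.
\end{enumerate}
The quantity in (P1) has mean at least $\xi n/3$. Since $|N(y,y')|\ge\xi n$, the quantity in (P2) has mean at least $2\kappa|W|$. Lemma~\ref{concentration} applies to both, and there are at most $(n+1)^k+n^2$ conditions. So (P1) and (P2) hold with probability at least $1-1/n$. Condition on such a restriction. By \eqref{sizes},
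\begin{equation}\label{room}
\text{while $R$ is embedded, each special $S$ with $|S|\ge\xi n$ has at least $\xi n/8$ free vertices.}
\end{equation}

(a) By \eqref{room}, each $x\in R$ is skipped with probability at most $8/(\xi\Lambda)$, and chooses a given $y$ with probability at most $8/(\xi n)$. Removing the conditioning, the two probabilities in (a) are at most $\frac8{\xi\Lambda}+\frac1n\le\eta$ and $\frac23+\frac{8\gamma}\xi+\frac1n\le\frac34$.

(b) Fix $y\in V$ and a special set $S$ with $|S|\ge\xi n$. Let $S':=S\setminus f(P)$, and let $W_y$ be the set of $w\in W$ with $f(N(w)\cap P)\subseteq N(y)$. The lists of the vertices of $W$ are already determined. Applying (P2) to each $y'\in S'$ gives
\begin{equation}\label{pairs}
\sum_{w\in W_y}|S'\cap L(w)|\ge\kappa|W|\cdot\frac{\xi n}4.
\end{equation}
A vertex $x\in R$ chooses each element of $U(x)$ with probability at least $\frac1{2n}$. So, given any history, $w\in W_y$ lands in $S$ with probability at least $(|S'\cap L(w)|-\gamma n)/(2n)$. For each later vertex $u_i$ of its star, the set $L(u_i)\cap N(y)$ is special, and has size at least $\xi n$ by \eqref{open}. So by \eqref{room}, given any history, $u_i$ lands in $N(y)$ with probability at least $\xi/16$. If all these events occur then $w$ serves $(y,S)$. By \eqref{pairs}, the conditional probabilities of this add up, over $w\in W_y$, to at least
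\[
\Bigl(\frac\xi{16}\Bigr)^r\cdot\frac{|W|}2\Bigl(\frac{\kappa\xi}4-\gamma\Bigr)\ge\Bigl(\frac\xi{16}\Bigr)^k\kappa|W|\ge2\beta n.
\]
Expose one star at a time. By Theorem~\ref{azuma}.1, fewer than $\beta n$ vertices serve $(y,S)$ with probability at most $e^{-\beta^2n/2}$. There are at most $n(n+1)^k$ pairs $(y,S)$, so (b) follows.
\end{proof}

Now we choose the weights. The fixed point argument is modeled on the existence proof for equilibrium prices \cite{AD}. The conclusion resembles the defect form of Hall's Theorem.

\begin{lem}[Balancing Lemma]\label{balancing}
There exist weights $\lambda$ and a (non-random) set $A\subseteq V$ with $|A|\le(1-\frac\xi2)n$ such that
\begin{equation}\label{hall}
\E|F|\le\frac{|A|}n|Z|-\sum_{x\in Z\setminus R}\Pr\bigl(|A\cap L(x)|\ge\eta n\bigr)+\eta n.
\end{equation}
\end{lem}

\begin{proof}
The probability $\phi_y(\lambda):=\Pr(y\in F)$ is a continuous function of $\lambda$. By Brouwer's Theorem there exists $\lambda\in[0,\Lambda]^V$ such that
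\[
\lambda_y=\min\bigl\{\Lambda,\max\{0,\lambda_y+\phi_y(\lambda)-\eta/4\}\bigr\}\quad\text{for all }y\in V.
\]
If $\lambda_y=0$ then only $P\cup R$ can use $y$. Then $\phi_y\ge\frac14$ by Lemma~\ref{reservoir}(a), contradicting the equation. Thus
\begin{equation}\label{equilibrium}
\phi_y\ge\eta/4\text{ for all }y\in V,\text{ with equality if }\lambda_y<\Lambda.
\end{equation}
Let $A_i:=\{y:\lambda_y\ge B^i\}$. Choose $i\in[s]$ with $|A_{i-1}\setminus A_i|\le n/s\le\eta n/4$, and set $A:=A_i$.

By \eqref{equilibrium} and Lemma~\ref{concentration}, with probability at least $1-1/n$ every special set $S$ satisfies $|F\cap A\cap S|\ge\frac\eta4|A\cap S|-\eta^3n$. Let $x\in Z\setminus R$. The set $L(x)$ is special, and $F\cap L(x)\subseteq U(x)$. So on this event, $|A\cap L(x)|\ge\eta n$ implies $|A\cap U(x)|\ge\eta^2n/8$. Given any history before $x$ for which the last inequality holds, \eqref{rule} shows that $x$ fails to land in $A_{i-1}$ with probability at most
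\[
\frac{n+B^{i-1}n}{B^i\eta^2n/8}\le\frac{16}{B\eta^2}=\frac\eta4.
\]
Therefore
\begin{equation}\label{demand}
\Pr(f(x)\in A_{i-1})\ge\Pr\bigl(|A\cap L(x)|\ge\eta n\bigr)-\frac\eta4-\frac1n.
\end{equation}

\noindent\textbf{Case 1:} $|A|\le(1-\frac\xi2)n$. By \eqref{equilibrium}, $\E|F\setminus A|\le\eta n/4$. Also
\[
|F\cap A|\le|A\setminus f(P)|-|\{x\in Z\setminus R:f(x)\in A_{i-1}\}|+\frac{\eta n}4,
\]
and $\E|A\setminus f(P)|=|A||Z|/n$. Taking expectations and using \eqref{demand} gives \eqref{hall}.

\smallskip
\noindent\textbf{Case 2:} $|A|>(1-\frac\xi2)n$. Then $|A\cap L(x)|\ge\xi n/2\ge\eta n$ always holds. By \eqref{demand} and Lemma~\ref{reservoir}(a), every vertex is skipped with probability at most $\eta$. So \eqref{hall} holds with the empty set in place of $A$.
\end{proof}

It remains to estimate the sum in \eqref{hall}. Fix $A$ as in Lemma~\ref{balancing}, and let $a:=|A|/n$. For a uniformly random sequence $z_1,\dots,z_m$ of distinct vertices of $G$, put
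\[
\pi_m(j):=\Pr\bigl(|A\cap N(z_1,\dots,z_m)|\ge(j\alpha+\eta)n\bigr)\quad\text{and}\quad
\pi_{m,\ell}:=\frac1{\ell+1}\sum_{j=0}^\ell\pi_m(j).
\]
Each earlier neighbor in $Z$ removes at most $\alpha n$ vertices from a list. Hence
\begin{equation}\label{lists}
\Pr\bigl(|A\cap L(x)|\ge\eta n\bigr)\ge\pi_m(b(x))\quad\text{for all $x\in Z_0$ of type }(m,\ell).
\end{equation}
The next lemma shows that randomly placed neighbors cost nothing, however large their degrees are, and that two of them yield a gain.

\begin{lem}[List Lemma]\label{list}
Every type satisfies $\pi_{m,\ell}\ge a-O(\eta)$, and every rich type satisfies $\pi_{m,\ell}\ge(1+\sigma)a-O(\eta)$.
\end{lem}

\begin{proof}
Let $\nu:=m+\ell+1\le k$ and $a_i:=|A\cap N(z_1,\dots,z_i)|/n$. Given $z_1,\dots,z_{i-1}$, a fixed vertex is missed by $z_i$ with probability at most $\alpha$. So $X_i:=a_i/(1-\alpha)^i$ is a submartingale with $X_0=a$. Moreover $a_{i-1}-\alpha\le a_i\le a_{i-1}$. Let $I$ be the proportion of $j\in\{0,\dots,\ell\}$ with $a_m\ge j\alpha+\eta$, so that $\pi_{m,\ell}=\E I$.

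Call $i\in\{0,\dots,m\}$ \emph{safe} if $a_i\ge(\nu-1-i)\alpha+\eta$. If some $i$ is safe, then $a_m\ge\ell\alpha+\eta$ and $I=1$. In particular, if $0$ is safe then $\pi_{m,\ell}=1\ge(1+\sigma)a$. So assume that $0$ is not safe. Let $\tau$ be the first safe index, or $m$ if there is none. We claim that
\[
a_\tau\le(\nu-\tau)\alpha I+\eta.
\]
If $\tau$ is safe, this holds because $I=1$, $a_\tau\le a_{\tau-1}$ and $\tau-1$ is not safe. Otherwise $\tau=m$ and $I<1$, and it holds because $(\nu-m)I$ is the least $j$ with $a_m<j\alpha+\eta$. Thus
\begin{equation}\label{stopped}
X_\tau\le e_\tau I+O(\eta),\quad\text{where } e_i:=\frac{(\nu-i)\alpha}{(1-\alpha)^i}\le\frac{1-i/k}{(1-1/k)^i}+O(\eta).
\end{equation}
The last fraction is non-increasing in $i$. It equals $1$ for $i\le1$, and it is at most $1-k^{-2}$ for $i\ge2$. By optional stopping $\E X_\tau\ge a$, and the first assertion follows. Now suppose that the type is rich.

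\smallskip
\noindent\textbf{Case 1:} $\nu\alpha\le1-\xi$. Then $e_i\le\frac{\nu\alpha-i\alpha}{1-i\alpha}\le\nu\alpha\le1-\xi$ for all $i\le m$. So \eqref{stopped} gives $\pi_{m,\ell}\ge(1+\xi)a-O(\eta)$.

\smallskip
\noindent\textbf{Case 2:} $m\ge2$. Then $k\ge3$, and so $\alpha\le\frac38$. Let $\chi$ be the indicator of the event $\tau\ge2$, which is determined by $z_1$, and let $p:=\E\chi$. If $\chi=0$ then $I=1$, so $\pi_{m,\ell}\ge1-p$. Thus we may assume $1-p<(1+\frac\xi8)a$, and so $a+p>1-\frac\xi8$. It follows that $\max\{a,p\}\ge\frac7{16}$ and $p\ge\frac\xi4$, whence $\min\{a,p\}\ge\frac\xi4a$.

The variable $a-a_1$ lies in $[0,\alpha]$ and has mean at most $\alpha a$. Hence
\[
\E(\chi X_\tau)\ge\E(\chi X_1)\ge\E(\chi a_1)\ge ap-\alpha\min\{a,p\}=\min\{a,p\}\bigl(\max\{a,p\}-\alpha\bigr)\ge\frac{\xi a}{64}.
\]
By \eqref{stopped}, $I\ge X_\tau+k^{-2}\chi X_\tau-O(\eta)$. Taking expectations completes the proof.
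\end{proof}

\begin{proof}[Proof of Proposition~\ref{embedding}]
Use the weights from Lemma~\ref{balancing}. By \eqref{sizes}, $Z_0$ contains at least $\mu n/2$ rich vertices. By \eqref{lists}, Lemma~\ref{ordering}(b) and Lemma~\ref{list}, the sum in \eqref{hall} is at least
\[
\sum_{m,\ell}n_{m,\ell}\,\pi_{m,\ell}-O(\eta)n\ge a\Bigl(|Z|-k\gamma n+\frac{\sigma\mu}2n\Bigr)-O(\eta)n\ge a|Z|-O(\eta)n.
\]
Thus $\E|F|\le O(\eta)n\le\beta n/2$, and so $|F|\le\beta n$ with probability at least $\frac12$. By Lemma~\ref{reservoir}(b), for one such outcome $W$ is a $(\beta,\xi)$-special reservoir. All skipped vertices lie in $Z$, so Lemma~\ref{completion} gives $H\subseteq G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{oneend}]
We may assume $\ep<\frac1k$. Let $P$ be the set of vertices of degree greater than $r$, and let $Z$ be the rest. Then $P$ is independent, and $k|P|\le r|Z|$, so $|P|\le n/2$. Set $\alpha:=\frac1k-\frac\ep2$, $\xi:=\ep$ and $\mu:=\frac12$. Since $k\alpha\le1-\xi$, every vertex of $Z$ is both rich and open. Apply Proposition~\ref{embedding}.
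\end{proof}

Next we show that a graph with no component $K_k$ needs less than the conjectured degree.

\begin{lem}\label{core}
For every $r\ge2$ there exist $\ep>0$ and $n_1$ with the following property. If $|G|=|H|=n\ge n_1$, $\theta(H)\le2r$, no component of $H$ is $K_k$, and $\delta(G)\ge(\frac rk-\ep)n$, then $H\subseteq G$.
\end{lem}

\begin{proof}
Let $\xi:=\frac1{2k}$ and $\mu:=(2k)^{-6}$, and take $\eta$ from Proposition~\ref{embedding}. Set $\ep:=\frac12\min\{\eta,\frac1{2k^2}\}$ and $\alpha:=\frac1k+2\ep$. Then $r\alpha\le1-\xi$, and (i) holds for large $n$. We must find a partition satisfying (ii) and (iii).

Let $P_0$ be the set of vertices of degree greater than $r$. As before, $P_0$ is independent and $|P_0|\le n/2$. Since $\theta(H)\le2r$, no vertex of degree $r$ has a neighbor in $P_0$. A ball of radius $5$ in $H$ has at most $(2k)^5$ vertices. So there are disjoint sets $T_1,T_2\subseteq V(H)\setminus P_0$, each of size $\lceil\mu n\rceil$, such that the vertices of $T_1\cup T_2$ have pairwise distances at least $6$.

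Start with $P:=P_0$, and consider each $x\in T_1$. If $N[x]$ contains a vertex of degree less than $r$, then that vertex is rich, and we do nothing. Otherwise all vertices of $N[x]$ have degree exactly $r$. Since $N[x]$ is not a component $K_k$, the vertex $x$ has two nonadjacent neighbors. We add them to $P$, which makes $x$ rich. At the end $P$ is independent, $|P|\le\frac23n$, and $Z:=V(H)\setminus P$ has at least $\mu n$ rich vertices.

We claim that every $w\in T_2$ is open. It suffices to list $N(w)\cap Z$ so that each $u_i$ has at most $r-1$ neighbors in $P\cup\{w,u_1,\dots,u_{i-1}\}$. This is automatic if $d(u_i)<r$. A neighbor $u$ of $w$ with $d(u)=r$ has no neighbor in $P$. So the condition is also automatic for $u$, unless $N[u]=N[w]$; in this case call $u$ a \emph{twin}. If there is a twin, then $N(w)\subseteq Z$, and some neighbor of $w$ is not a twin, since $N[w]$ is not a component $K_k$. List this neighbor last. Every twin is adjacent to it, so the condition holds for twins too.
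\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonextremal}]
Take $\ep$ from Lemma~\ref{core}, and let $h_0$ be sufficiently large. Let the core $H'$ have $h\ge h_0$ vertices. Write $n=kq+j$ and $h=kq'+j$ with $0\le j<k$. By Corollary~\ref{partitions}, $G$ has a clique partition. Let $V'$ be the union of $Q_*$ and $q'$ of its $k$-cliques, chosen uniformly at random.

Fix $v\in V(G)$, and condition on $v\in V'$. Let $X$ be the number of vertices that $v$ misses in the chosen $k$-cliques not containing $v$. These cliques are a uniform sample of $q'$ out of $q$, or of $q'-1$ out of $q-1$. Since $\Delta(\overline G)\le q$, in either case $\E X\le q'\le h/k$. In total $v$ misses at most $X+k$ vertices of $V'$. By Theorem~\ref{azuma}.2, this exceeds $(\frac1k+\ep)h$ with probability at most
\[
\exp\Bigl(-\frac{2(\ep h-k)^2}{kh}\Bigr)<\frac1h.
\]
As $|V'|=h$, the expected number of such vertices in $V'$ is less than $1$. So for some choice $\delta(G[V'])\ge(\frac rk-\ep)h$, and then $H'\subseteq G[V']$ by Lemma~\ref{core}. The other $q-q'$ cliques receive the remaining components of $H$.
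\end{proof}

\section{Extremal case}\label{sec:ex}

When the core has bounded order, sampling no longer helps. Instead we look for a clique partition in which several cliques together span a complete $k$-partite graph. We will see that there are too few partitions without this property.

Fix a linear order on $V(G)$, and regard each $k$-clique as an increasing $k$-tuple. Distinct cliques $(v_1,\dots,v_k)$ and $(v'_1,\dots,v'_k)$ are \emph{compatible} if $v_iv'_l\in E(G)$ whenever $i\ne l$. A family of cliques is \emph{$s$-free} if it has no $s$ pairwise compatible members. The first proposition below is the standard count of boxes, going back to Erd\H os \cite{Er}. The second is a container argument in the manner of Kleitman and Winston \cite{KW}.

\begin{prop}\label{boxes}
Let $\ep>0$ and let $n$ be sufficiently large. In every family $\mathcal F$ of at least $\ep n^k$ cliques of order $k$, some member is compatible with at least $\frac12\ep^{2^k}n^k$ members.
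\end{prop}

\begin{proof}
Apply the Cauchy--Schwarz inequality once in each coordinate. This gives at least $\ep^{2^k}n^{2k}$ pairs $(v,v')$ of $k$-tuples such that $\{v_1,v_1'\}\times\dots\times\{v_k,v_k'\}\subseteq\mathcal F$. In such a pair, $v$ and $v'$ are equal or compatible. Now average over $v$.
\end{proof}

\begin{prop}\label{containers}
For all $s\ge1$ and $\ep>0$ there exists $C_1=C_1(k,s,\ep)$ such that the following holds for large $n$. Every family $\mathcal F$ of $k$-cliques has at most $n^{C_1}$ subfamilies, called containers, each of size at most $\ep n^k$, such that every $s$-free $\mathcal I\subseteq\mathcal F$ lies in a container.
\end{prop}

\begin{proof}
We use induction on $s$. For $s=1$ take the empty container. Let $s\ge2$ and $\ep':=\frac12(\ep/2)^{2^k}$. Given $\mathcal I$, start with $\mathcal F':=\mathcal F$. As long as some $Q\in\mathcal I$ is compatible with at least $\ep'n^k$ members of $\mathcal F'$, remove all of these members from $\mathcal F'$ and call them a \emph{piece}. There are at most $1/\ep'$ pieces. The pieces and the final $\mathcal F'$ are determined by the sequence of cliques $Q$, so there are polynomially many possibilities for them.

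The part of $\mathcal I$ in any piece is $(s-1)$-free. By induction it lies in one of polynomially many families of size at most $\frac12\ep\ep'n^k$. The rest of $\mathcal I$ lies in the family of those members of $\mathcal F'$ that are compatible with fewer than $\ep'n^k$ members of $\mathcal F'$. By Proposition~\ref{boxes} this family has size less than $\frac12\ep n^k$. The union of all these families is the container for $\mathcal I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extremal}]
Write $n=kq+j$ and $h=kq'+j$ with $0\le j<k$. Call a $k$-clique of a clique partition \emph{friendly} if there are at most $j$ nonedges between it and $Q_*$. By Corollary~\ref{partitions}, at most $jq$ nonedges meet $Q_*$. So at most $\frac{j}{j+1}q$ cliques are not friendly, and at least $p:=\lceil q/k\rceil$ are friendly.

\begin{claim}
Some clique partition has $q'+1$ pairwise compatible friendly cliques.
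\end{claim}

\begin{proof}
Suppose not. Apply Proposition~\ref{containers} to the family of all $k$-cliques, with $s:=q'+1$ and with $\ep>0$ small in terms of $k$. Then every clique partition is determined by a container, $p$ cliques from that container, and $q-p$ further cliques. Since $q!\ge(q/e)^q$ and $n\le2kq$, the number of clique partitions is at most
\[
n^{C_1}\cdot\frac{(\ep n^k)^p}{p!}\cdot\frac{n^{k(q-p)}}{(q-p)!}\le n^{C_1}\,\ep^p\,2^q\,\frac{n^{kq}}{q!}\le n^{C_1}\bigl(4ek\,\ep^{1/k}\bigr)^qn^{(k-1)q}.
\]
If $4ek\,\ep^{1/k}\le\frac12(2C)^{1-k}$ and $n$ is large, this contradicts Corollary~\ref{partitions}.
\end{proof}

Let $Q_0,Q_1,\dots,Q_{q'}$ be such cliques. Since $Q_0$ is friendly, it has $k-j$ vertices that are adjacent to all of $Q_*$. Together with $Q_*$ they form a $k$-clique $Q$. The other $j$ vertices of $Q_0$, together with $Q_1,\dots,Q_{q'}$, span a complete $k$-partite graph on $h$ vertices, whose $i$th part consists of the $i$th coordinates. Its parts have size $q'$ or $q'+1$. So by Theorem~\ref{thm:KK} it contains the core of $H$. The remaining $q-q'$ components of $H$ are placed on $Q$ and on the $q-q'-1$ unused cliques of the partition.
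\end{proof}

\section{Conclusion}

We have proved Conjecture~\ref{conj} whenever $n$ is sufficiently large in terms of $\theta(G_1)$. Our value of $n_0$ is very large. The proof of Proposition~\ref{embedding} does not use the Regularity Lemma, but the proof of Theorem~\ref{thm:PSSS} in \cite{PSSS} does. Our result does not cover small $n$, or Ore-degrees that grow quickly with $n$. In particular it does not cover the opposite extreme, in which $\Delta(G_2)$ is bounded and $\theta(G_1)$ is linear.

For odd Ore-degree, Theorem~\ref{oneend} shows that the bound in Conjecture~\ref{conj} is not optimal, and determines the right bound up to $o(n)$. Theorems~\ref{thm:KK} and~\ref{thm:CN} suggest that the error term can be removed.

\begin{conjecture}
For every $r$ and all sufficiently large $n$, if $|G|=|H|=n$, $\theta(H)\le2r+1$ and $\delta(G)\ge\frac{rn-1}{r+1}$, then $H\subseteq G$.
\end{conjecture}

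The argument of Section~\ref{sec:ex} works unchanged in this setting, so it would be enough to extend Lemma~\ref{core}. The obstacle is a graph with degrees $r$ and $r+1$ in which every vertex of degree $r$ has exactly one neighbor of degree $r+1$. Such a graph has no rich vertices.

\end{document}
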